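\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\begin{center}
\LARGE \bf Particles of arbitrary spin polarisation in the G\"{o}del world: general solution, confinement and chronology
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
The Mathisson--Papapetrou--Dixon equations in the G\"{o}del universe are solved by quadratures for all initial data, with no expansion in the spin and no restriction on its direction. Modulo isometries the motion obeys a one-dimensional Newton equation, so the spin does not precess chaotically. Let $m$ be the mass, $S$ the spin and $\omega$ the rotation of the universe. The energy is bounded below if and only if $\omega S\le m$; its minimum is then $m-\omega S$, and the whole spectrum is computed. All orbits are confined around the rotation axis if and only if $\omega S\le(\sqrt2-1)m$, and the optimal confinement radius is found. For $\omega S>m/3$ there are orbits outside G\"{o}del's causal cylinder. Nevertheless, for $\omega S\le m$ no freely falling spinning particle can return to an event of its own history along a timelike world line.
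\end{abstract}

\section{Introduction}

Recently Mashhoon, Molaei and Obukhov \cite{MMO} have studied the coupling of spin to vorticity in G\"{o}del-type universes, to first order in the spin. The exact problem in the G\"{o}del universe \cite{Godel} was taken up by Garcia de Andrade \cite{GdA}. He examined the energy of three specially polarised configurations by means of Killing currents, and asked whether an unpolarised particle could move chaotically, as Suzuki and Maeda \cite{SM} had found in the Schwarzschild field. Later Zalaquett, Hojman and Asenjo \cite{ZHA} solved the case in which the spin is along the rotation axis and the particle stays in a plane orthogonal to it, and showed that these orbits are timelike. That is the most general exact solution in this spacetime known to us. For general spin directions, integrability has been established perturbatively in the spin around black holes \cite{WP,RID}, and exactly around a global monopole \cite{MD}.

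For spinless particles the picture is classical. Kundt \cite{Kundt} and Chandrasekhar and Wright \cite{CW} integrated the geodesic equations, and no timelike geodesic is closed. Novello, Soares and Tiomno \cite{NST} showed that these geodesics are confined to cylinders around the rotation axis. A spinning particle does not follow a geodesic, so both properties have to be examined again.

In this paper the polarisation is arbitrary and the spin is treated exactly. With $s=\omega S/m$, the following is shown.
\begin{itemize}
\item[(a)] For every $s$, every solution is given by hyperelliptic integrals of genus at most three. Modulo isometries it is stationary, periodic, or asymptotic to stationary states.
\item[(b)] The energy is bounded below exactly when $s\le1$, and its minimum is then $m-\omega S$. The spectrum at fixed axial momentum is given by (\ref{E0}).
\item[(c)] All orbits are transversally bounded exactly when $s\le\sqrt2-1$. The optimal radius (\ref{radius}) reaches G\"{o}del's causal radius at $s=1/3$.
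\item[(d)] For $s\le1$, no timelike segment of a world line begins and ends at the same event. For zero axial momentum this holds for every $s$.
\end{itemize}
Result (a) answers the question raised in \cite{GdA}, and (b) corrects the conclusion drawn there that for axial polarisation the minimum of the energy requires zero spin. Results (c) and (d) extend the two classical theorems on geodesics. We view the spacetime as fibred over a hyperbolic plane, as is done for instance by Nat\'ario \cite{Nat}.

\section{Conserved currents of a spinning particle in G\"{o}del spacetime}

The equations of Mathisson, Papapetrou and Dixon \cite{Mat,Pap,Dix}, with Tulczyjew's centre of mass condition \cite{Tul}, are
\begin{equation}
Dp^\mu=-\tfrac12R^\mu{}_{\nu\rho\sigma}v^\nu S^{\rho\sigma},\qquad
DS^{\mu\nu}=p^\mu v^\nu-p^\nu v^\mu,\qquad S^{\mu\nu}p_\nu=0 .
\label{MPD}
\end{equation}
Here $v=dx/d\tau$ for an arbitrary parameter $\tau$, and $D$ is the covariant $\tau$-derivative. The momentum is future timelike, and $m^2=-p_\mu p^\mu$ and $S^2=\frac12S_{\mu\nu}S^{\mu\nu}$ are constant. We use units $m=\omega=1$, so that $S=s$.

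The G\"{o}del metric is $-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2+(\theta^3)^2$ on $\mathbb R^4$, with
\begin{equation}
\theta^0=\frac{dt_0+\exp(x)\,dz}{\sqrt2},\quad \theta^1=\frac{dx}{\sqrt2},\quad
\theta^2=-\frac{\exp(x)\,dz}{2},\quad \theta^3=dy .
\end{equation}
As in \cite{GdA}, $y$ runs along the rotation axis. The forms $\theta^1,\theta^2$ define a hyperbolic plane $\mathbb H$ of curvature $-2$, and $d\theta^0=-2\theta^1\wedge\theta^2$. The isometry group is transitive and contains the rotations about the axis through each event. The independent nonzero curvature components in this frame are $R_{0101}=R_{0202}=R_{1212}=1$.

A bold letter denotes the part $\bm f=(f^0,f^1,f^2)$ of a vector. We write $f_\perp=f^1+if^2$ and $\ip{f_\perp}{g_\perp}={\rm Re}(\bar f_\perp g_\perp)$, and define
\begin{equation}
(\bm f\times\bm g)^0=\Imag(\bar f_\perp g_\perp),\qquad
(\bm f\times\bm g)_\perp=i(g^0f_\perp-f^0g_\perp).
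\end{equation}
With the Lorentzian scalar product, $\bm f\cdot(\bm g\times\bm h)$ is totally antisymmetric and $(\bm f\times\bm g)\times\bm h=(\bm g\cdot\bm h)\bm f-(\bm f\cdot\bm h)\bm g$. Put $V=v_\perp$. The Levi-Civita connection is
\begin{equation}
(Df)^0=\dot f^0+\Imag(\bar Vf_\perp),\quad
(Df)_\perp=f_\perp'+iv^0f_\perp+if^0V,\quad (Df)^3=\dot f^3,
\label{conn}
\end{equation}
where the prime is the covariant derivative of $\mathbb H$ along the projected orbit.

Let $s^\mu$ be the spin vector, which is orthogonal to $p$, has length $s$, and satisfies $s^3=S^{12}$ for a particle at rest. Set
\begin{gather*}
e=p^0,\quad P=p_\perp,\quad k=p^3,\quad M^2=1+k^2,\\
q=s^0,\quad a=s^3,\quad \alpha=1+a,\quad \kappa=k^2(1-s^2).
\end{gather*}
The spin tensor consists of the two vectors
\begin{equation}
\bm\sigma=(S^{12},S^{02},S^{10})=a\bm p-k\bm s,\qquad
\bm w=(S^{03},S^{13},S^{23})=\bm s\times\bm p .
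\end{equation}
We write $b=\sigma^0=ae-kq$, $\Sigma=\sigma_\perp$ and $w=w^0$. From $\bm p^2=-M^2$, $\bm s\cdot\bm p=-ak$ and $\bm s^2=s^2-a^2$ one gets $\bm p\cdot\bm\sigma=-a$ and $\bm\sigma^2=k^2s^2-a^2$. Thus
\begin{equation}
|P|^2=e^2-M^2,\qquad \ip P\Sigma=eb-a,\qquad |\Sigma|^2=b^2+k^2s^2-a^2 .
\label{gram}
\end{equation}
In the rest space of $p$, the spin vector and the spin bivector both have norm $s$. Projecting frame vectors into that space and using the Cauchy--Schwarz inequality gives
\begin{equation}
|a|\le sM,\qquad |b|\le s\sqrt{e^2-k^2},\qquad |\Sigma|\le s\sqrt{e^2-1}.
\label{kin}
\end{equation}
For given $p$, turning the spin makes $b$ take every value allowed by (\ref{kin}).

Let $\bm B=(-b,\Sigma)$. The first two equations (\ref{MPD}) become
\begin{equation}
\dot k=0,\qquad D\bm p=\bm B\times\bm v,\qquad D\bm\sigma=\bm p\times\bm v,\qquad
D\bm w=v^3\bm p-k\bm v .
\label{eom}
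\end{equation}
The velocity is found in the usual way \cite{ER}. Differentiating the centre of mass condition gives $v^\mu=\lambda p^\mu-S^{\mu\nu}Dp_\nu$ with $\lambda=-p\cdot v$, that is
\[
(1+\bm B\cdot\bm\sigma)\bm v=\lambda\bm p+(\bm v\cdot\bm\sigma)\bm B,\qquad
v^3=\lambda k+\bm w\cdot(\bm B\times\bm v).
\]
The product of the first equation with $\bm\sigma$ gives $\bm v\cdot\bm\sigma=-\lambda a$. Now $1+\bm B\cdot\bm\sigma=1+b^2+|\Sigma|^2$ is positive, so the direction of $v$ is uniquely determined in every state. We fix $\tau$ by $\lambda=1+\bm B\cdot\bm\sigma$. Then $\bm v=\bm p-a\bm B$ and $v^3=k+\bm B\cdot\bm s$, or
\begin{equation}
v^0=e+ab,\qquad V=P-a\Sigma,\qquad \dot y=k(1-s^2)+2bq .
\label{vel}
\end{equation}
By (\ref{gram}),
\begin{equation}
-v\cdot v=4aeb+(1-a^2)^2+k^2(1-a^2s^2)-\dot y^2 .
\label{norm}
\end{equation}
As is common with Tulczyjew's condition, $v$ is not timelike in every state. Where it is timelike it is future directed, because $p\cdot v<0$.

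Put $A=P+\Sigma$. Inserting (\ref{conn}) in (\ref{eom}) gives
\begin{equation}
\begin{gathered}
\dot e=\dot b=-\Imag(\bar VA),\\
P'=-iv^0(P-\Sigma)-i(e-b)V,\qquad A'=-2ieV .
\end{gathered}
\label{Aeq}
\end{equation}
Hence the Killing energy
\begin{equation}
E=e-b
\end{equation}
is conserved. Its second term is the spin--vorticity coupling of \cite{MMO}.

To display the other currents, realise $\mathbb H$ as the hyperboloid $\ip XX=-1$ in $\mathbb R^{2,1}$, with half the induced metric. Identify $V$ and $A$ with the tangent vectors that have the same components in the corresponding orthonormal frame of the hyperboloid. Then $\dot X=\sqrt2V$, and $\dot T=T'+\sqrt2\ip TVX$ for any tangent vector $T$. By (\ref{Aeq}), the vector
\begin{equation}
J=\sqrt2\,eX-iA\in\mathbb R^{2,1}
\label{J}
\end{equation}
is constant. The numbers $E$, $k$ and the three components of $J$ account for the five isometries. From (\ref{gram}),
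\begin{equation}
|A|^2=(e+b)^2-\alpha^2-\kappa,\qquad |P-\Sigma|^2=E^2-(1-a)^2-\kappa .
\label{AL}
\end{equation}
Writing $\ip JJ=-2C$, we obtain
\begin{equation}
|A|^2=2(e^2-C),\qquad 2C=E^2+\kappa+K,\qquad K:=\alpha^2-2b^2 .
\label{K}
\end{equation}
In particular $K$ is conserved. The spin components $a$ and $b$ thus move on a fixed conic, and this is what makes the problem solvable.

\section{Motion with arbitrary polarisation in the G\"{o}del universe}

We first integrate the equations, and then derive the energy spectrum and the confinement radius.

\paragraph{The general solution.}
The spin vector obeys $Ds^\mu=(s_\nu Dp^\nu)p^\mu$. Since $\bm\sigma\cdot\bm w=0$, the coefficient is $s_\nu Dp^\nu=-\bm B\cdot\bm w=-2bw$. We also have
\begin{gather*}
V=(1-a^2)P+kas_\perp,\qquad w_\perp=i(es_\perp-qP),\\
\bar Ps_\perp=eq-ak-iw,\qquad |s_\perp|^2=s^2+q^2-a^2 .
\end{gather*}
With these relations, (\ref{conn}), (\ref{eom}) and (\ref{Aeq}) give a closed system in which $e=E+b$:
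\begin{gather}
\dot\alpha=-2kbw,\qquad \dot b=-k\alpha w,\qquad \dot q=(1-a^2-2eb)w,\label{red}\\
\dot w=(2eb+a^2-1)q-k\,[\alpha s^2e-(1-a)b].\label{wdot}
\end{gather}
The identity $|\bar Ps_\perp|^2=|P|^2|s_\perp|^2$ reads
\begin{equation}
w^2=U:=s^2(e^2-M^2)+a^2-b^2-q^2 .
\label{U}
\end{equation}
The numbers $E,k,a,b,q,w$ fix $P$ and $s_\perp$ up to a common phase. They therefore fix the state up to an isometry.

Define $\psi$ by $\dot\psi=w$ and $\psi(0)=0$. Then (\ref{red}) is solved by
\begin{equation}
\begin{gathered}
\alpha\pm\sqrt2\,b=(\alpha_0\pm\sqrt2\,b_0)\exp(\mp\sqrt2\,k\psi),\\
q=q_0+\int_0^\psi(1-a^2-2eb)\,d\psi ,
\end{gathered}
\label{sol}
\end{equation}
where the integral is elementary. So $U$ is an explicit function of $\psi$. Differentiating it with the help of (\ref{red}) shows that (\ref{wdot}) and (\ref{U}) are
\begin{equation}
\ddot\psi=\tfrac12\,dU/d\psi,\qquad \dot\psi^2=U(\psi).
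\label{newton}
\end{equation}
For $k=0$ the function $U$ is a polynomial of degree at most two. For $k\ne0$ we have $q=(ae-b)/k$. With $\zeta=\exp(\sqrt2k\psi)$, the function $\Pi(\zeta)=\zeta^4U$ is then a polynomial of degree at most eight, and
\begin{equation}
\tau=\pm\frac1{\sqrt2\,k}\int\frac{\zeta\,d\zeta}{\sqrt{\Pi(\zeta)}} .
\end{equation}

By (\ref{kin}) $a$ is bounded. Conservation of $K$ and $E$ then bounds $b$ and $e$, and with them all frame components of $p$, $s^\mu$ and $v$. Since the spacetime is homogeneous, every solution exists for all $\tau$.

If $w$ vanishes at two different times, time reversal in (\ref{newton}) shows that $\psi$ is periodic or constant. Otherwise $\psi$ is monotonic for large $|\tau|$ and has limits in $[-\infty,\infty]$. The functions $\alpha,b,q$ of $\psi$ are finite sums of real exponentials and powers, and they stay bounded along the motion, so they converge. By (\ref{U}) $w$ converges too, and the limit is an equilibrium of (\ref{red})--(\ref{wdot}).

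It remains to find the world line. Define $\varepsilon(X)=-\ip JX/\sqrt2$ on $\mathbb H$. Along the orbit, (\ref{J}) gives $\varepsilon=e$ and $A=-i\,{\rm grad}\,\varepsilon$. There are positively oriented coordinates $(r,\phi)$ in which $\varepsilon$ depends on $r$ only and the metric of $\mathbb H$ is $dr^2+(d\varepsilon/dr)^2d\phi^2$. Three cases occur.
\begin{itemize}
\item[i)] $C=j^2$ with $j>0$. Then $\varepsilon=j\cosh\sqrt2r$. These are polar coordinates about a fixed centre, and $\phi$ has period $\pi/j$.
\item[ii)] $C=0$. Then $\varepsilon=\exp(\sqrt2r)$, and $(r,\phi)\in\mathbb R^2$ are horocyclic coordinates.
\item[iii)] $C<0$. Then $\varepsilon=\sqrt{-C}\sinh\sqrt2r$, and $(r,\phi)\in\mathbb R^2$ are Fermi coordinates along a geodesic.
\end{itemize}
The form $\theta^0+2(\varepsilon-c)\,d\phi$ is closed for any constant $c$, so it is the differential of a function $t$ on the whole spacetime. In case i), regularity at the centre requires $c=j$. In the other two cases $c$ is arbitrary. The radius follows algebraically from $\varepsilon(r)=E+b$, and
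\begin{equation}
\dot\phi=-\frac N{2(e^2-C)},\qquad \dot t=v^0-\frac{(e-c)N}{e^2-C},\qquad N:=\ip VA .
\label{quad}
\end{equation}
Since $V=(1-a)A+ks_\perp$,
\begin{equation}
N=(1-a)|A|^2+(e+b)u-k^2(a+s^2),\qquad u:=kq=ae-b .
\label{N}
\end{equation}
So $\dot t$, $\dot\phi$ and $\dot y$ are known functions of $\psi$, and they are rational in $\zeta$ when $k\neq0$. Where $A\ne0$, the vector $A$ fixes the remaining phase of $P$ and $s_\perp$. If $A\equiv0$, then $V=0$ and the phase follows from $P'=-2iv^0P$, or from $s_\perp'=-iv^0s_\perp$ when $P=0$.

{\it This proves} (a). In the periodic case the whole world line is generated from one arc by the powers of a single isometry.

For $k=0$ the solution is elementary. Here $a$ and $e$ are constant, $b=ae$, $A=\alpha P$ and $V=(1-a^2)P$. Moreover
\begin{equation}
\begin{gathered}
C=e^2-\tfrac12\alpha^2(e^2-1),\qquad \dot y=2aeq,\\
\ddot q=-(2ae^2+a^2-1)^2q,\qquad q^2+w^2=(s^2-a^2)(e^2-1).
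\end{gathered}
\label{k0}
\end{equation}
The choice $a=\pm s$ gives the planar orbits of \cite{ZHA}, which are timelike by (\ref{norm}). The coefficient $1-2a-a^2$ of $e^2$ in $2C$ appears, in another notation, in their formulae. For a tilted spin the particle oscillates along the axis, except at the resonance $2ae^2=1-a^2$. There it can drift steadily along the axis although its axial momentum is zero.

\paragraph{The energy spectrum.}
Put $\xi=\sqrt{1+|P|^2}\ge1$. By (\ref{kin}), at given $p$ the energy takes exactly the values in the interval
\[
\sqrt{k^2+\xi^2}-s\xi\le E\le\sqrt{k^2+\xi^2}+s\xi .
\]
For $s>1$ the spectrum at fixed $k$ is therefore the whole real line. For $s<1$ the left side is convex in $\xi$, and its minimum on $\xi\geq1$ is at $\xi=\max(1,s|k|/\sqrt{1-s^2})$. The spectrum is then $[E_0,\infty)$, where, with the units restored,
\begin{equation}
E_0=\begin{cases}
\sqrt{m^2+k^2}-\omega S,& \omega S\sqrt{m^2+k^2}\le m^2,\\[3pt]
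|k|\sqrt{1-\omega^2S^2/m^2},& \omega S\sqrt{m^2+k^2}\ge m^2 .
\end{cases}
\label{E0}
\end{equation}
For $s=1$ the spectrum is $[0,\infty)$ if $k=0$ and $(0,\infty)$ otherwise. {\it This proves} (b).

For $s<1$ the absolute minimum $m-\omega S$ is attained only by a particle comoving with the matter, with its spin parallel to the vorticity. For $S>0$ it lies below the spinless minimum $m$. The other two polarisations of \cite{GdA} have $S^{xz}=0$, that is $b=0$, and hence $E\ge m$.

\paragraph{Confinement.}
Since $e$ is bounded along each orbit, every orbit of type i) has a bounded projection on $\mathbb H$. By (\ref{kin}),
\[
|A|\le(1+s)\sqrt{e^2-1}<(1+s)e .
\]
For $s\le\sqrt2-1$ this gives $C>0$, so all orbits are of type i). In that case $\tanh\sqrt2r=|A|/(\sqrt2e)$. Hence for $s<\sqrt2-1$ every orbit stays at a distance from its axis smaller than
\begin{equation}
R=\frac1{\sqrt2\,\omega}\,{\rm artanh}\,\frac{1+\omega S/m}{\sqrt2}.
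\label{radius}
\end{equation}
The bound is optimal. The timelike orbits with $k=0$ and $a=s$ project onto circles whose radii tend to $R$ as $e\to\infty$.

Now let $s>\sqrt2-1$. Take $k=0$, $a=s$ and $e$ so large that $C\le0$. Then $r$ is constant and $\dot\phi=a-1$, so for $s\ne1$ the particle escapes to infinity along a timelike world line. For $s=1$ take $k=0$, $a=9/10$ and $e=2$. Then (\ref{k0}) gives $C<0$ and $q^2\le0.57$, so this orbit escapes as well, and it is timelike by (\ref{norm}).

The circles of constant $t,r,y$ become timelike beyond the causal radius, given by $\cosh\sqrt2r=3$. This radius equals $R$ when $s=1/3$. {\it This proves} (c).

\section{Free fall and time travel in the G\"{o}del universe}

For $s>1/3$ a freely falling particle can circle its axis outside the causal cylinder, and $t$ can then decrease along its world line. For example, the state with $s=1/2$, $k=2$, $e=10$, $b=4.3$, $q=-0.8$ has $U>0$, $C>0$, a timelike velocity and $\dot t<0$. We shall show that a return to the same event is nevertheless impossible. The reason is that the time gained and the displacement along the axis cannot cancel together.

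Suppose that a timelike segment begins and ends at the same event. No matching of velocity or spin at the ends is assumed. With $Z=k\dot y$ we have
\begin{equation}
\int\dot t\,d\tau=0,\qquad \int Z\,d\tau=0 .
\label{loop}
\end{equation}

\paragraph{i) $k=0$, any $s$.}
If $C\le0$, choose $c=e$. Then $\dot t=v^0>0$. If $C=j^2>0$, put $\nu=2-\alpha^2$, so that $2j^2=\nu e^2+\alpha^2$. Then
\[
\dot t=(1+a^2)e-2(1-a)(e-j)=2(1-a)j-\nu e .
\]
The first form is positive for $a\ge1$, and the second is positive for $a<1$, $\nu\le0$. For $a<1$, $\nu>0$ the second form is also positive, because $2j^2\ge\nu e^2$ and $2(1-a)^2-\nu=3a^2-2a+1>0$. This contradicts (\ref{loop}).

From now on $s\le1$. Then $\kappa\ge0$, $|a|\le M\le e$ and $|b|\le e$, and (\ref{AL}) gives
\begin{equation}
E\ge|1-a| .
\label{Ea}
\end{equation}
We have $(1-a^2)^2+k^2(1-a^2s^2)=M^2-a^2(2+k^2s^2-a^2)\le M^2$ by (\ref{kin}). So along the segment (\ref{norm}) implies
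\begin{equation}
\dot y^2<4aeb+M^2 .
\label{time}
\end{equation}

\paragraph{ii) $C\le0$.}
Here $(e+b)^2\ge|A|^2\ge2e^2$, so $b>0$. Let the subscripts $\pm$ mark points of the segment where $e$ is largest and smallest. Conservation of $E$ and $K$ gives
\[
2(e_+-e_-)^2\le2(b_+^2-b_-^2)\le\alpha_+^2\le(1+M)^2\le4e_-^2 .
\]
Thus $e_+\le(1+\sqrt2)e_-$. Choose $c=e_-$. Then $2(e-c)\le2(2-\sqrt2)e<|A|$, and (\ref{quad}) gives $\dot t\ge v^0-|V|>0$. This contradicts (\ref{loop}).

\paragraph{iii) $C=j^2>0$.}
Now $\dot t=v^0-N/(e+j)$. Where $e\le3j$ we have $|A|\le e+j$, and hence $\dot t\ge v^0-|V|>0$. We call the region $e>3j$ the outer region. From (\ref{vel}), (\ref{AL}), (\ref{K}) and (\ref{N}),
\begin{gather}
(e+j)\dot t=a(e^2+jb-2j^2)-e(b-j)+\alpha(\alpha+k^2),\label{tdot}\\
Z=\kappa+2bu=2aeb-\alpha^2-\Delta,\qquad \Delta:=E^2-2j^2 .\label{Z}
\end{gather}
The argument has four steps.

\medskip\noindent{\it Step 1: bounds in the outer region.}
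Put $\beta=b/e$ and $\gamma=j/e<1/3$. Since $(e+b)^2\ge2(e^2-j^2)>16e^2/9$,
\begin{equation}
\tfrac13<\beta\le s,\qquad b>j,\qquad e<3b .
\label{outer}
\end{equation}
By (\ref{time}), $a>-1/(4\beta)>-3/4$, so $\alpha>0$.

Suppose $a\ge3$. Then $Z\ge2bu>0$. Multiply (\ref{time}) by $k^2$ and use $k^2\le e^2-b^2$ and $M\le e$. This gives
\[
4\beta(a-\beta)^2<(1-\beta^2)(4a+1/\beta).
\]
On $[1/3,1]$ the left side increases with $\beta$ and the right side decreases. The inequality therefore holds at $\beta=1/3$, where it gives $a<(5+\sqrt{42})/3$. In all cases, then,
\begin{equation}
0<\alpha<4.9 .
\label{alpha}
\end{equation}

\medskip\noindent{\it Step 2: a pointwise inequality in the outer region.}
Equations (\ref{K}) and (\ref{U}) combine into
\[
(1-s^2)e^2=2eb+2j^2-Q-w^2,\qquad Q:=M^2+2a+s^2+q^2 .
\]
Here $Q=k^2+\alpha^2+|s_\perp|^2\ge0$. By (\ref{tdot}) and (\ref{Z}),
\begin{align*}
\Theta&:=(e+j)\dot t-(1-\gamma^2)\frac{eZ}{2b}\\
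&=aj(b-j)+je-j^2\beta+\alpha^2+\alpha k^2-(1-\gamma^2)k^2\,\frac{1-s^2}{2\beta}.
\end{align*}
In the last term we use
\begin{gather*}
\frac{1-s^2}{2\beta}\le1+\frac{\gamma^2}\beta-\frac Q{2eb},\qquad
(1-\gamma^2)\Big(1+\frac{\gamma^2}\beta\Big)\le1+\gamma(1-\beta),
\end{gather*}
together with $k^2\gamma(1-\beta)\le j(e-b)$ and $1-\gamma^2>8/9$. The result is
\[
\Theta\ge\alpha j(b-j)+\alpha^2+ak^2+\frac{4k^2Q}{9eb}.
\]
The first term is positive, and $ak^2\ge(Z^2-k^2M^2)/(4eb)$ by (\ref{time}). Hence
\begin{equation}
\Theta>\alpha^2+\frac{Z^2}{4eb}+\frac4{9eb}\Big[k^2\Big(\frac7{16}M^2+2a+s^2\Big)+u^2\Big].
\label{Theta}
\end{equation}

The round bracket is nonnegative. For $a\ge-1/4$ this follows from $M\ge1$ and $s^2>1/9$. For $a<-1/4$, (\ref{Ea}) gives $E>5/4$. By (\ref{outer}), $e>3E/2$ and $b>E/2$, so $eb>75/64>8/7$. Then (\ref{time}) gives $7M^2/16>7|a|eb/4>2|a|$, as required.

If $a<0$ we also have $u^2=(b+|a|e)^2\ge4|a|eb$, and therefore
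\[
\alpha^2+\frac{4u^2}{9eb}\ge1-\frac29|a|+a^2\ge\frac{80}{81}>0.99^2 .
\]
Define $\hat\alpha=\alpha$ for $a\ge0$ and $\hat\alpha=0.99$ for $a<0$. Then (\ref{Theta}) yields
\[
\Theta>\hat\alpha^2+\frac{Z^2}{4eb}\ge\frac{\hat\alpha|Z|}{\sqrt{eb}} .
\]
Divide by $e+j$ and use $1/(e+j)\ge(1-\gamma)/e$. We obtain
\begin{equation}
\dot t>\Big(1-\frac je\Big)\Big[\frac Z{2b}+\frac{\hat\alpha\,|Z|}{e^{3/2}b^{1/2}}\Big].
\label{key}
\end{equation}

\medskip\noindent{\it Step 3: two points of the segment.}
By (\ref{loop}), the compact set where $\dot t\le0$ is not empty. It lies in the outer region, and $Z<0$ on it by (\ref{key}). Let point 1 maximise $\dot t/Z$ on this set, and let $\mu\ge0$ be the maximum. Then $\dot t-\mu Z\ge0$ wherever $Z\le0$. The function $Z$ is positive somewhere, because $\int Z\,d\tau=0$. Since also $\int(\dot t-\mu Z)\,d\tau=0$, there is a point 2 with
\begin{equation}
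Z_2>0,\qquad \dot t_2/Z_2\le\mu=\dot t_1/Z_1 .
\label{two}
\end{equation}
We claim that $a_2>0$ and $b_2>b_1$.

At point 1 we have $a<1$ and $4a\le e(b-j)$. This is obvious if $a\le0$. If $a>0$, then (\ref{tdot}) and $\dot t\le0$ give both $e(b-j)\ge\alpha^2\ge4a$ and $a(e^2-j^2)\le e(e-j)$. Next,
\[
4(eb-a)=4\ip P\Sigma\le|A|^2=2(e^2-j^2).
\]
Adding this to $4a\le e(b-j)$ gives $3E\ge e+j+2j^2/e$. As $e>3j$, it follows that $E>14j/9>\sqrt2j$.

So the conserved quantity $\Delta$ is positive, and $K=-\Delta-\kappa<0$. Hence $b$ never vanishes, and $b>0$ on the whole segment. By (\ref{Z}), $Z_2>0$ now gives $a_2>0$ and $e_2b_2>\alpha_2^2/(2a_2)\ge2$.

Suppose that $b_2\le b_1$. Conservation of $K$ and $E$ gives $0<a_2\le a_1<1$ and $e_2b_2\le e_1b_1$. Then (\ref{Z}) yields
\[
Z_1-Z_2\ge(a_1-a_2)(2e_2b_2-\alpha_1-\alpha_2)\ge0,
\]
which is false because $Z_1<0<Z_2$. This proves the claim. In particular $e_2>e_1$, so point 2 lies in the outer region too.

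\medskip\noindent{\it Step 4: the contradiction.}
Apply (\ref{key}) at both points. Using (\ref{two}), $\mu\ge0$ and $1-j/e_1<1-j/e_2$, we find
\begin{equation}
\frac1{2b_1}-\frac1{2b_2}>\frac{\hat\alpha_1}{e_1^{3/2}b_1^{1/2}}+\frac{\alpha_2}{e_2^{3/2}b_2^{1/2}} .
\label{final}
\end{equation}
Let $\rho=b_2/b_1>1$. By (\ref{outer}) and conservation of $E$, we have $e_1<3b_1$ and $e_2<(\rho+2)b_1$. By (\ref{alpha}), $\hat\alpha_1\ge0.99>\alpha_2/5$. Conservation of $K$ gives $2(\rho^2-1)b_1^2\le\alpha_2^2$. Multiplying (\ref{final}) by $b_1^2/\alpha_2$, we get
\[
\frac1{\sqrt8\,\rho}\sqrt{\frac{\rho-1}{\rho+1}}>\frac1{15\sqrt3}+\frac1{(\rho+2)\sqrt{\rho(\rho+2)}} .
\]
Now multiply by $\rho+1$, and use $\sqrt{\rho^2-1}<\rho$, $\sqrt{\rho(\rho+2)}<\rho+1$ and $15\sqrt3<26$. This gives
\[
\frac1{\sqrt8}>\frac{\rho+2}{26}+\frac1{\rho+2}-\frac1{26}\ge\frac{2\sqrt{26}-1}{26}.
\]
But $26/\sqrt8<9.193$, whereas $2\sqrt{26}-1>9.198$. So no such segment exists. {\it This proves} (d).

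\medskip
The range $s\le1$ is the one in which the energy is bounded below. It is also the range in which the minimal size $S/m$ of a spinning body \cite{Moller} does not exceed the curvature radius $1/\omega$, so it contains every case in which the pole--dipole model is physically meaningful. We have not settled whether timelike loops exist when $s>1$ and $k\ne0$. All the results concern the pole--dipole equations with Tulczyjew's condition. The effect of quadrupole moments on the thresholds $1/3$, $\sqrt2-1$ and $1$ remains to be studied.

\end{document}
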